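\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{conventions}[equation]{Conventions}

\newcommand{\eps}{\varepsilon}
\newcommand{\End}{{\rm End}}
\newcommand{\tr}{{\rm tr}}

\begin{document}
\title{The Classification of Razor-Sharp Tits Quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Razor-sharp Tits $n$-gons exist only for $n=3$, $4$, $6$ and $8$. M\"uhlherr and Weiss
classified them for $n\ne4$ and obtained partial results for $n=4$. We settle the case $n=4$
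in every characteristic and with no finiteness hypothesis: a $9$-plump razor-sharp Tits
quadrangle is parametrized by a pseudo-quadratic module over a simple associative ring, an
indifferent set, a quadratic space or a quadrangular algebra. The proof requires only a
weak form of sharpness and does not use the classification of Moufang quadrangles.
\end{abstract}

\maketitle

\section{Introduction}

A Tits polygon is a bipartite graph with an opposition relation on the neighborhood of each
vertex that satisfies analogs of the axioms for a Moufang polygon; see \ref{tq}. The
Moufang polygons, which were classified by Tits and Weiss in \cite{TW}, are those in which any two
neighbors of a vertex are opposite. M\"uhlherr and Weiss introduced Tits polygons in \cite{TP} in
order to treat spherical buildings of higher rank as objects of rank~$2$.

The central problem of the subject is to extend the classification in \cite{TW} to the Tits
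polygons that are sufficiently {\it plump} (a thickness condition) and {\it razor-sharp}
(a simplicity condition on the root groups). A razor-sharp Tits $n$-gon has $n=3$, $4$, $6$ or~$8$
by \cite[1.6.14]{TP}. The triangles are classified in \cite{triangles}, the hexagons in \cite{TP}
and the octagons in \cite{oct}. For quadrangles, which are also the most difficult case in
\cite{TW}, the last section of \cite{VQ} reports only partial results, and we know of no later solution.
These partial results characterize particular families under further assumptions on the
commutator relations: the indifferent quadrangles in \cite{oct}, the orthogonal quadrangles
in \cite{orth} and the exceptional quadrangles, as extensions of orthogonal ones, in
\cite{tq,rev}. In \cite{VQ}, polar spaces are used to treat flat quadrangles in which half of the
opposition relations are trivial.

In \ref{main}, we give the classification for $n=4$. We show that {\it every $9$-plump
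razor-sharp Tits quadrangle is parametrized by a pseudo-quadratic module over a simple
associative ring with involution, by an indifferent set, by a non-degenerate quadratic space
or by a quadrangular algebra}. Nothing is assumed about the characteristic or the commutator
relations, and the ring is not assumed to be Artinian. Together with the results just cited, this
completes the classification of sufficiently plump razor-sharp Tits polygons. The theorem
holds, in fact, for the larger class of {\it weakly sharp} quadrangles defined in \ref{sharp},
provided ``simple ring'' is replaced by ``ring with no proper non-zero ideal invariant under the involution.''

The parameter systems that occur have already been studied. Quadrangular algebras are
classified in \cite{W} in the anisotropic case and, subject to a non-degeneracy condition, in
\cite{alg} in the isotropic case. A necessary and sufficient condition for the existence of a
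Tits quadrangle with a given pseudo-quadratic module is proved in \cite{stable}. The new points
here are the reconstruction of the ring and the module from the quadrangle (see \ref{nc}) and the
fact that there are no further families. We do not use the earlier characterizations. The three
families they concern come out of the same argument (see \ref{comm} and \ref{qa}).

The proof runs as follows. After relabeling, the even root groups are copies of an abelian group
$L$. We construct two commuting subrings $A$ and $B$ of $\End(L)$ and show that they
induce the same ring on $L/Au$ for each invertible $u\in L$. If $A$ is not commutative, it follows that
$L=Au$, so $L$ is itself an associative ring. If $A$ is commutative, it follows that $A=B$ is a
field and that $L$ is a quadratic space. The identities we need are first proved for invertible
elements and then extended to all elements by taking finite differences.

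The first reductions in \S\ref{sec3} are modeled on \cite[Chapter~21]{TW}, and the method of
extracting identities from the action of the $\mu$-maps is that of \cite{TW} and \cite{TP}. The
division into two cases is a group-theoretic counterpart of the hermitian--Clifford dichotomy
for Jordan algebras with two connected idempotents, which is due to Osborn and, in its general form, to
McCrimmon and Neher \cite{MN}. No results from Jordan theory are used.

$$*\quad\qquad*\quad\qquad*$$
\begin{conventions}
In a group, $a^b=b^{-1}ab$, ${}^ba=bab^{-1}$ and $[a,b]=a^{-1}a^b$. Automorphisms of a graph act
on the right. Maps between parameter groups are written on the left. Rings are associative
and have an identity.
\end{conventions}

\section{Tits quadrangles}

In this section we collect the facts we need from \cite{TP} and prove a density lemma.

\begin{definition}\label{tq}
Let $\Gamma$ be a connected bipartite graph in which the set $\Gamma_w$ of neighbors of each vertex
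$w$ carries a symmetric anti-reflexive relation, called {\it opposition at $w$}. Automorphisms are
required to preserve these relations. The graph is {\it $k$-plump} if, for each $w$, any $k$ or
fewer elements of $\Gamma_w$ have a common opposite. A path $(v_0,\ldots,v_s)$ is {\it straight} if
$v_{j-1}$ and $v_{j+1}$ are opposite at $v_j$ whenever $0<j<s$. A {\it root} is a straight path of
length~$4$, and its {\it root group} consists of the automorphisms that fix all neighbors of its
three inner vertices. We call $\Gamma$ a {\it Tits quadrangle} if it is $2$-plump and the following hold:
\begin{enumerate}[\rm(i)]
\item A straight path of length $s\le3$ is the only straight path of length at most $s$ joining its ends.
\item Each straight path of length $5$ lies on a straight circuit of length $8$.
\item The root group of each root $(v_0,\ldots,v_4)$ is transitive on the set of vertices opposite
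$v_3$ at $v_4$.
\end{enumerate}
\end{definition}

\begin{notation}
Let $\Gamma$ be a Tits quadrangle. A {\it coordinate system} is a straight $8$-circuit $\Sigma$ whose
vertices $w_i$ are labeled consecutively by the integers modulo~$8$. Let $U_i$ be the root group
of $(w_i,\ldots,w_{i+4})$ and let
$$U_i^\sharp=\{a\in U_i\mid w_{i-1}^a\text{ is opposite }w_{i-1}\text{ at }w_i\}.$$
This set is closed under inverses and does not contain the identity. Its elements are called
{\it invertible}.
\end{notation}

\begin{proposition}\label{basic}
The following hold for all $i$:
\begin{enumerate}[\rm(i)]
\item $[U_i,U_{i+1}]=1$, $[U_i,U_{i+2}]\subset U_{i+1}$ and $[U_i,U_{i+3}]\subset U_{i+1}U_{i+2}$.
\item The product map from $U_i\times\cdots\times U_{i+3}$ to ${\rm Aut}(\Gamma)$ is injective.
\item An element $a\in U_i$ is invertible if and only if $U_{i+4}aU_{i+4}$ contains an element
mapping $w_j$ to $w_{2i-j}$ for all $j$. This element is then unique.
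\end{enumerate}
\end{proposition}

\begin{proof}
See \cite[Chapter~1]{TP}; these facts are also recalled in \cite[\S2]{tq}.
\end{proof}

The element in \ref{basic}(iii) is denoted by $\mu(a)$. It conjugates $U_j$ to $U_{2i+4-j}$ for all $j$.
By uniqueness, $\mu(a^{-1})=\mu(a)^{-1}$, and every automorphism $g$ stabilizing $\Sigma$ permutes
the sets $U_j^\sharp$ and satisfies $\mu(a^g)=\mu(a)^g$.

\begin{definition}\label{sharp}
Let $H_i=\langle\mu(a)\mu(b)\mid a,b\in U_i^\sharp\rangle$ and let $H$ be the group generated by all
the $H_i$. As in \cite{orth}, $\Gamma$ is {\it razor-sharp} if, for each $i$, the set $U_i^\sharp$ meets
every non-trivial normal subgroup of $U_i$ that is normalized by $H_i$. We call $\Gamma$
{\it weakly sharp} if, for each $i$, it meets every non-trivial normal subgroup of $U_i$ that is
normalized by both $H$ and $\mu(U_{i+2}^\sharp)$. Thus razor-sharp implies weakly sharp.
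\end{definition}

We assume from now on that $\Gamma$ is $9$-plump and weakly sharp.

\begin{proposition}\label{H}
$H=\langle H_1,H_4\rangle$.
\end{proposition}

\begin{proof}
Let $a\in U_i^\sharp$ for $i=1$ or $4$ and let $\gamma\in\langle H_1,H_4\rangle$. Then
${}^{\mu(a)}\gamma=\mu(a)\mu({}^\gamma a)^{-1}\gamma\in H_i\gamma$. Thus $\langle H_1,H_4\rangle$ is
normalized by all these elements $\mu(a)$. Each $H_j$ is conjugate to $H_1$ or $H_4$ under the group
they generate.
\end{proof}

\begin{proposition}\label{weyl}
Let $a\in U_1$ and $v\in U_4$ and write $[a,v^{-1}]=c_2c_3$ with $c_j\in U_j$. If $a$ is invertible,
then $v^{\mu(a)}=c_2$. If $v$ is invertible, then ${}^{\mu(v)}a=c_3$.
\end{proposition}

\begin{proof}
Let $\mu(a)=a'aa''$ with $a',a''\in U_5$. Then
$v^{\mu(a)}=(c_2c_3v)^{a''}\in c_2U_3U_4$ by \ref{basic}(i). Since $v^{\mu(a)}\in U_2$, it equals $c_2$.
Similarly, ${}^{\mu(v)}a={}^{v'}(ac_2c_3)\in U_1U_2c_3$ for some $v'\in U_0$, and
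${}^{\mu(v)}a\in U_3$.
\end{proof}

\begin{definition}
Let $F$ be a map from a group $U$ to an abelian group and set $\Delta_bF(x)=F(xb)-F(x)$. We say that
$F$ has {\it degree at most $d$} if $\Delta_{b_0}\cdots\Delta_{b_d}F=0$ for all $b_0,\ldots,b_d\in U$.
Homomorphisms have degree at most~$1$. If $F$ and $F'$ have degree at most $d$ and $d'$ and $\beta$ is
bi-additive, then $\beta(F,F')$ has degree at most $d+d'$, by induction and the formula
$$\Delta_b\beta(F,F')=\beta(\Delta_bF,F')+\beta(F,\Delta_bF')+\beta(\Delta_bF,\Delta_bF').$$
\end{definition}

\begin{lemma}\label{dense}
The following hold for all $i$:
\begin{enumerate}[\rm(i)]
\item $U_i^\sharp$ generates $U_i$.
\item Let $c_1,\ldots,c_r\in U_i$ and let $F$ be a map of degree at most $d$ on $U_i$, where
$2^dr\le8$. If $F(x)=0$ whenever $c_1x,\ldots,c_rx$ are all invertible, then $F=0$.
\end{enumerate}
In particular, a map of degree at most $3$ that vanishes on $U_i^\sharp$ is zero.
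\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_8\in U_i$. There is a vertex opposite $w_{i+1}$ and all the vertices $w_{i-1}^{g_j}$
at $w_i$. By \ref{tq}(iii), it equals $w_{i-1}^{b^{-1}}$ for some $b\in U_i$. Then
$g_1b,\ldots,g_8b$ are all invertible. Taking $g_2=1$, we obtain (i).

Now let $x\in U_i$. We choose $b_0,\ldots,b_d$ one after another so that the at most $2^kr$ elements
$c_jxb_0^{e_0}\cdots b_{k-1}^{e_{k-1}}b_k$ with $e_0,\ldots,e_{k-1}\in\{0,1\}$ are invertible for each
$k$. Then all terms of
$$0=\Delta_{b_0}\cdots\Delta_{b_d}F(x)=\sum\pm F(xb_0^{e_0}\cdots b_d^{e_d})$$
other than $\pm F(x)$ are zero. Hence $F(x)=0$.
\end{proof}

\section{The commutator relations}\label{sec3}

In this section we parametrize $U_1,\ldots,U_4$ by two groups $S$ and $L$. We set
$Y_i=C_{U_i}(U_{i+2})$ for all $i$ and $Q=U_1U_2U_3$. The group $Q$, and hence also its center $Z(Q)$, is
normalized by $U_0$ and $U_4$.

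\begin{proposition}\label{Y}
The following hold:
\begin{enumerate}[\rm(i)]
\item $Y_i=C_{U_i}(U_{i-2})$ and $[U_i,U_i]\subset Y_i\subset Z(U_i)$ for all $i$.
\item $Y_i\ne1$ for some $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to prove (i) for $i=2$. Let $y\in Y_2$ and $a\in U_0^\sharp$ and write $\mu(a)=a'aa''$ with
$a',a''\in U_4$. Then $(y^a)^{a''}=y^{\mu(a)}\in U_2$, so $y^a\in U_1y\cap U_2U_3=\{y\}$. By
\ref{dense}(i), $y$ centralizes $U_0$. The reverse inclusion holds by symmetry. Since $y$ centralizes
$U_1$, $U_3$ and $U_4$, it centralizes $U_2$ by \ref{weyl}. The group $[U_2,U_4]$ lies in $Z(U_3)$, since $U_3$
centralizes $U_2$ and $U_4$. For each $v\in U_4$, therefore, $w\mapsto[w,v]$ is a homomorphism from $U_2$
to an abelian group. Hence $[U_2,U_2]\subset Y_2$. Thus (i) holds.

Suppose that $Y_2=1$. Then $[U_2,U_4]\ne1$ and $U_2$ is abelian, so $U_2\subset Z(Q)$. Hence
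$[U_2,U_4]\subset Z(Q)\cap U_3=Y_3$. Thus (ii) holds.
\end{proof}

\begin{notation}\label{label}
By \ref{Y}(i), the stabilizer of $\Sigma$ permutes the groups $Y_i$. If $[U_1,U_3]$ or $[U_2,U_4]$ is trivial, we
shift the labels so that $[U_1,U_3]=1$. Otherwise we shift them so that $Y_1\ne1$. In both cases $Y_1\ne1$, and
$$[U_2,U_4]=1\quad\text{only if}\quad[U_1,U_3]=1.$$
The group $Y_1$ is normalized by $H$ and centralized by $\mu(U_3^\sharp)\subset\langle U_3,U_7\rangle$.
We can therefore choose an invertible element $e\in Y_1$. We also choose $\eps\in U_4^\sharp$, and we set
$m_1=\mu(e)$ and $m_4=\mu(\eps)$.
\end{notation}

\begin{proposition}\label{ab}
$U_2\subset Z(Q)$, and $m_1$ centralizes $U_3$.
\end{proposition}

\begin{proof}
Since $e\in Z(Q)$, we have $[e,v^{-1}]\in Z(Q)$ for all $v\in U_4$. The $U_2$-component of this element
therefore centralizes $U_2$. By \ref{weyl}, it follows that $U_2$ is abelian. Hence $U_2\subset Z(Q)$.

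Let $b\in U_3$ and write $m_1=e'ee''$ with $e',e''\in U_5$. Then $b^{e'}=bv$ for some $v\in U_4$, and
$b[e,v^{-1}]v=b^{e'e}={}^{e''}(b^{m_1})\in U_3U_4$. By \ref{weyl}, $v=1$. Thus
$b^{m_1}=b^{e''}\in bU_4\cap U_3=\{b\}$.
\end{proof}

\begin{notation}\label{par}
Let $S=U_1$, $Y=Y_1$ and $L=U_4$, and let $S^\sharp$, $Y^\sharp$ and $L^\sharp$ be their sets of invertible
elements. We write the abelian groups $L$, $Y$ and $X:=S/Y$ additively. The product in $S$ of $a\in S$ and
$y\in Y$ is written $a+y$, and the image of $a$ in $X$ is written $\bar a$. Let
$$x_1(a)=a,\quad x_2(v)=v^{m_1},\quad x_3(a)={}^{m_4}a\quad\text{and}\quad x_4(v)=v$$
for $a\in S$ and $v\in L$. We define $h(a,b)\in L$, $f(w,v)\in Y$, $\theta_av\in L$ and $a*v\in S$ by
\begin{equation}\label{rel}
\begin{aligned}
{}[x_1(a),x_3(b)^{-1}]&=x_2(h(a,b)),\\
[x_2(w),x_4(v)^{-1}]&=x_3(f(w,v)),\\
[x_1(a),x_4(v)^{-1}]&=x_2(\theta_av)\,x_3(a*v).
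\end{aligned}
\end{equation}
Here $f(w,v)\in Y$ and $Y*L\subset Y$ because $Y_1U_2\subset Z(Q)$ and $Z(Q)\cap U_3=x_3(Y)$. We set $q(v)=e*v$.
\end{notation}

The map $f$ is bi-additive. The map $h$ induces a bi-additive map on $X\times X$, also called $h$, which is
non-degenerate in each variable by \ref{Y}(i). By \ref{weyl},
\begin{equation}\label{mu}
x_4(v)^{\mu(a)}=x_2(\theta_av)\quad\text{and}\quad{}^{\mu(u)}x_1(b)=x_3(b*u)
\end{equation}
for $a\in S^\sharp$, $u\in L^\sharp$, $v\in L$ and $b\in S$. Thus $\theta_e=1$ and $b*\eps=b$. Moreover,
for such $a$ and $u$, the map $\theta_a$ is an automorphism of $L$ preserving $L^\sharp$, and $b\mapsto b*u$ is an
automorphism of $S$ preserving $S^\sharp$ and $Y$.

\begin{proposition}\label{id}
Let $a,b\in S$ and $v,w\in L$. Then the following hold:
\begin{enumerate}[\rm(i)]
\item $(ab)*v=(a*v)(b*v)$ and $\theta_{ab}v=\theta_av+\theta_bv+h(b,a*v)$.
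\item $\theta_a\in\End(L)$ and $a*(v+w)=(a*w)(a*v)+f(\theta_av,w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{rel}, we have
\begin{gather*}
{}^vx_1(a)=x_1(a)x_2(\theta_av)x_3(a*v),\qquad{}^vx_2(w)=x_2(w)x_3(f(w,v)),\\
x_3(b)x_1(a)=x_1(a)x_2(h(a,b))x_3(b).
\end{gather*}
Comparing components in ${}^v(ab)={}^va\,{}^vb$ and in ${}^{v+w}a={}^w({}^va)$, we obtain (i) and (ii).
\end{proof}

\begin{notation}\label{flat}
By \ref{id}, $\bar a\cdot v:=\overline{a*v}$ defines a bi-additive map from $X\times L$ to $X$. We set
$\theta_a^\flat=-\theta_{a^{-1}}$. By \ref{id}(i),
$$\theta_a^\flat v=\theta_av-h(\bar a,\bar a\cdot v).$$
It also follows from \ref{id} that the maps $a\mapsto\theta_a$ and $a\mapsto\theta_a^\flat$ on $S$ and, for fixed
$a$, the map $v\mapsto\theta_{a*v}$ on $L$ all have degree at most~$2$.
\end{notation}

\begin{proposition}\label{inv}
For all $a\in S$ and $v\in L$,
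\begin{equation}\label{swap}
{}^{m_1}\big(x_4(v)^a\big)=x_2(-v)\,x_3\big(a*v-f(v,\theta_av)\big)\,x_4(\theta_av).
\end{equation}
If $a\in S^\sharp$, then there exists $b\in S$ such that $\theta_b\theta_av=-v$ and
$b*\theta_av=a*v-f(v,\theta_av)$ for all $v\in L$.
\end{proposition}

\begin{proof}
We have $x_4(v)^a=x_2(\theta_av)x_3(a*v)x_4(v)$ and ${}^{m_1}x_2(w)=x_4(w)$. By \eqref{mu} with $e^{-1}$ in place
of $a$, we also have ${}^{m_1}x_4(v)=x_2(-v)$. Thus \eqref{swap} follows from \ref{ab} and \eqref{rel}. Suppose that
$\mu(a)=a'aa''$ with $a',a''\in U_5$. Then $x_4(v)^a={}^{a''}x_2(\theta_av)$ by \eqref{mu}. The left-hand side
of \eqref{swap} therefore equals
$$x_4(\theta_av)^b=x_2(\theta_b\theta_av)\,x_3(b*\theta_av)\,x_4(\theta_av),$$
where $b=({}^{m_1}a'')^{-1}\in U_1$.
\end{proof}

\section{Two commuting rings}

Our goal in this section is to construct the rings $A$ and $B$. The main results are \ref{rings} and \ref{herm}.

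\begin{notation}
For $\gamma\in H$ and $i\in\{1,2,3,4\}$, let $\gamma_i$ be the automorphism of $S$ or $L$ given by
${}^\gamma x_i(c)=x_i(\gamma_ic)$. By \eqref{rel},
\begin{equation}\label{eqv}
\theta_{\gamma_1a}=\gamma_2\theta_a\gamma_4^{-1},\quad
\gamma_1a*\gamma_4v=\gamma_3(a*v),\quad
f(\gamma_2w,\gamma_4v)=\gamma_3f(w,v).
\end{equation}
Since $m_1$ and $m_4$ normalize $H$, the set of all $\gamma_1$ equals the set of all $\gamma_3$, and the set of all
$\gamma_2$ equals the set of all $\gamma_4$.

For $u\in L^\sharp$, we define $\tau_u\in{\rm Aut}(L)$ by ${}^{\mu(u)}x_2(w)=x_2(\tau_uw)$, and we set $\tau=\tau_\eps$.
Let $D$ be the group generated by $\tau$ and all $\gamma_2$. It contains every $\tau_u$ and preserves $L^\sharp$. By
\ref{sharp} with $i=2$,
\begin{equation}\label{D}
\text{every non-zero $D$-invariant subgroup of $L$ meets $L^\sharp$.}
\end{equation}
\end{notation}

\begin{notation}\label{ident}
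By \ref{id}(i), $y\mapsto\theta_y$ is additive on $Y$. Its kernel is normalized by $H$, is centralized by $U_1$ and
$\mu(U_3^\sharp)$ and contains no invertible element. It is therefore trivial. {\it We identify $Y$ with its image in
$\End(L)$.} Thus $e=1$ and $\theta_{a+y}=\theta_a+y$ and $\theta^\flat_{a+y}=\theta^\flat_a+y$, and juxtaposition of
elements of $Y$ means composition. By \ref{id}(ii),
\begin{equation}\label{pol}
y*(v+w)=y*v+y*w+f(yv,w)
\end{equation}
for $y\in Y$ and $v,w\in L$. Hence $f(yv,w)$ is symmetric in $v$ and $w$. It follows that
\begin{equation}\label{sym}
f(v,w)=f(w,v)\quad\text{and}\quad f(yv,w)=f(v,yw).
\end{equation}
\end{notation}

\begin{proposition}\label{torus}
Let $a\in S^\sharp$ and $u\in L^\sharp$. Then the following hold:
\begin{enumerate}[\rm(i)]
\item If $\gamma=\mu(a)^{-1}m_1$, then $\gamma_2=\theta_a$ and $\gamma_3$ is trivial on $Y$.
\item If $\gamma=m_1\mu(a)^{-1}$, then $\gamma_4=\theta_a$, $\gamma_2^{-1}=\theta_a^\flat$ and $\gamma_3$ is trivial on $Y$.
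\item If $\gamma=m_4^{-1}\mu(u)$, then $\gamma_2=\tau^{-1}\tau_u$ and $\gamma_4=q(u)^{-1}\gamma_2$, and for all $b\in S$,
$$\gamma_1b=b*u,\quad\gamma_3(b*(-u))=b*(-\eps)\quad\text{and}\quad
\theta_{b*u}=\gamma_2\theta_b\gamma_2^{-1}q(u).$$
\end{enumerate}
Moreover, the group $\{\gamma_2\mid\gamma\in H\}$ is generated by the maps $\theta_a$ and $\tau^{-1}\tau_u$ with $a\in S^\sharp$ and $u\in L^\sharp$.
\end{proposition}

\begin{proof}
The elements in (i) and (ii) lie in $\langle U_1,U_5\rangle$, which centralizes $Y_3$. The other assertions in (i) and (ii),
and the formulas for $\gamma_1$, $\gamma_2$ and $\gamma_3$ in (iii), follow from \eqref{mu} together with
$\mu(a)^{-1}=\mu(a^{-1})$ and $\mu(u)^{-1}=\mu(-u)$. In (iii), we have $q(u)=\gamma_1e=\gamma_2\gamma_4^{-1}$ by
\eqref{eqv}. This gives $\gamma_4$, and \eqref{eqv} then gives $\theta_{b*u}$. The elements in (i) generate $H_1$ and those
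in (iii) generate $H_4$, so the last claim holds by \ref{H}.
\end{proof}

We do not know at this point that $Y^\sharp$ generates $Y$. The next result allows us to reach the
remaining elements of $Y$ nonetheless.

\begin{proposition}\label{F}
Let $y\in Y$ and $v\in L$, and for $a\in S$ let
$$F_1(a)=y*\theta_av-(y*\theta_a\eps)*v\quad\text{and}\quad F_2(a)=y*\theta_a\eps-\theta_a^\flat y\theta_a.$$
Then $F_1$ and $F_2$ vanish on $S^\sharp$ and are constant on each coset of $Y$.
\end{proposition}

\begin{proof}
Let $a\in S^\sharp$ and let $\gamma$ be as in \ref{torus}(ii). By \eqref{eqv}, $y*\theta_av=(\gamma_1^{-1}y)*v$ and
$\gamma_1^{-1}y=\theta_a^\flat y\theta_a$. Setting $v=\eps$ in the first equation gives $\gamma_1^{-1}y=y*\theta_a\eps$. Thus
$F_1(a)=F_2(a)=0$.

Now fix $z\in Y$ and $j\in\{1,2\}$. By \eqref{pol}, $F_j(a+z)-F_j(a)$ is the sum of a constant and an additive function of
the pair $(\theta_a,\theta_a^\flat)$. By \ref{flat}, it has degree at most~$2$ in $a$. It vanishes whenever $a$ and
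$a+z$ are both invertible. By \ref{dense}(ii) with $r=d=2$, it vanishes identically.
\end{proof}

\begin{corollary}\label{J}
Let $y,z\in Y$ and $v\in L$. Then the following hold:
\begin{enumerate}[\rm(i)]
\item $zyz\in Y$ and $y*zv=(zyz)*v$.
\item $y*(-v)=y*v$ and $f(yv,v)=2(y*v)$.
\item If $z\in Y^\sharp$, then the endomorphism $z^{-1}$ lies in $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
The maps in \ref{F} vanish at the identity of $S$ and hence at $z$. This gives (i). Taking $z=-1$ and $z=2$ and applying
\eqref{pol}, we obtain (ii). If $z\in Y^\sharp$, then $z\eps\in L^\sharp$, so the map $y\mapsto y*z\eps=zyz$ is a
permutation of $Y$. Thus $z=zyz$ for some $y\in Y$, and (iii) holds.
\end{proof}

\begin{proposition}\label{tau}
Let $u\in L^\sharp$, and for $w\in L$ let $\tr_u(w)$ be the unique element of $Y$ such that $\tr_u(w)*u=f(w,u)$. Then
$$\tau_uw=w-\tr_u(w)u.$$
Furthermore, $\tau_u(yu)=-yu$ for all $y\in Y$, and $\tau_u^2=1$.
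\end{proposition}

\begin{proof}
Write $\mu(u)=u'uu''$ with $u',u''\in U_0$. Since $[U_0,U_2]\subset Z(Q)\cap U_1=Y$, we have
${}^{u''}x_2(w)=x_1(z)x_2(w)$ for some $z\in Y$. Hence
$${}^{uu''}x_2(w)=x_1(z)\,x_2(w+zu)\,x_3(z*u+f(w,u)).$$
This element equals $x_2(\tau_uw)^{u'}$, which lies in $U_1x_2(\tau_uw)$. Thus $z=-\tr_u(w)$ and $\tau_uw=w+zu$. By
\ref{J}(ii), $\tr_u(yu)=2y$. Hence $\tau_u(yu)=-yu$, and therefore $\tau_u^2w=\tau_uw+\tr_u(w)u=w$.
\end{proof}

\begin{notation}
Let $A$ be the subring of $\End(L)$ generated by $Y$ and let $B=\tau A\tau$. Each $\ell\in A$ is a sum of
{\it monomials} $y_1\cdots y_k$ with $y_j\in Y$. Given such an expression, we let $\ell^*$ be the sum of the reversed
monomials $y_k\cdots y_1$. Statements involving $\ell^*$ are meant to hold for every choice of expression.
\end{notation}

\begin{proposition}\label{rings}
Let $u\in L^\sharp$. Then the following hold:
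\begin{enumerate}[\rm(i)]
\item $B$ commutes with $\theta_a$ for all $a\in S$. In particular, $B$ commutes with $A$.
\item $\gamma_2$ normalizes $A$ and $B$ for all $\gamma\in H$, and $\tau_uA\tau_u=B$.
\item $\tau_u(\ell u)=-\ell^*u$ for all $\ell\in A$, and $Au=Bu$.
\item $(\ell-\tau_u\ell\tau_u)L\subset Au$ for all $\ell\in A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a\in S^\sharp$, let $\gamma$ be as in \ref{torus}(i) and let $\delta={}^{m_4}\gamma$. Then $\delta_1$ is trivial on $Y$ and
$\delta_2=\tau\theta_a\tau$. By \eqref{eqv}, $y=\delta_2y\delta_4^{-1}$ for all $y\in Y$. Taking $y=1$ gives $\delta_4=\delta_2$.
Hence $\tau y\tau$ commutes with $\theta_a$. By \ref{dense} and \ref{flat}, this remains true for all $a\in S$. Thus (i) holds.

Let $\gamma\in H$ and $y\in Y$. By \eqref{eqv},
\begin{equation}\label{conj}
\gamma_1y=(\gamma_2y\gamma_2^{-1})(\gamma_1e).
\end{equation}
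Since $\gamma_1e\in Y^\sharp$, it follows from \ref{J}(iii) that $\gamma_2$ normalizes $A$. Since $m_4$ normalizes $H$ and
$m_4^{-1}\mu(u)\in H$, the rest of (ii) follows.

By \ref{tau}, the element $\tau_uy\tau_u$ of $B$ maps $u$ to $yu$. Since $A$ and $B$ commute, it follows that
$\tau_u\ell\tau_uu=\ell^*u$ for all $\ell\in A$. As $\tau_uu=-u$, (iii) holds. The subgroup $Au$ is invariant under $A$ and $\tau_u$,
and $\tau_u$ acts trivially on $L/Au$ by \ref{tau}. Thus (iv) holds.
\end{proof}

\begin{proposition}\label{herm}
Let $u\in L^\sharp$, $\ell\in A$ and $y\in Y$, and let $z$ be the unique element of $Y$ such that $y*\ell u=z*u$. Then
$zu=\ell^*y\ell u$.
\end{proposition}

\begin{proof}
Write $\ell$ as a sum of monomials $\ell_i$. By \eqref{pol}, \eqref{sym} and \ref{J}(i),
$$z=\sum_i\ell_i^*y\ell_i+\sum_{i<j}\tr_u(\ell_j^*y\ell_iu).$$
By \ref{tau} and \ref{rings}(iii), $\tr_u(cu)u=(c+c^*)u$ for all $c\in A$. The claim follows.
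\end{proof}

\section{The non-commutative case}

In this section we show that if $A$ is not commutative, then $\Gamma$ is pseudo-quadratic.

\begin{definition}\label{pq}
A {\it pseudo-quadratic module} $\Lambda=(R,R_0,\sigma,X,h,p)$ consists of the following:
\begin{enumerate}[\rm(i)]
\item A ring $R$ with an involution $\sigma$, and an additive group $R_0$ of elements fixed by $\sigma$ such that
$1\in R_0$, $r+r^\sigma\in R_0$ and $r^\sigma R_0r\subset R_0$ for all $r\in R$.
\item A right $R$-module $X$, possibly zero, and a bi-additive map $h\colon X\times X\to R$ such that $h(a,br)=h(a,b)r$ and
$h(a,b)^\sigma=-h(b,a)$.
\item A map $p\colon X\to R$ such that $h(a,a)=p(a)-p(a)^\sigma$ and, modulo $R_0$,
$$p(a+b)\equiv p(a)+p(b)+h(a,b)\quad\text{and}\quad p(ar)\equiv r^\sigma p(a)r.$$
\end{enumerate}
Let $T=\{(a,t)\in X\times R\mid t-p(a)\in R_0\}$ with multiplication
$$(a,t)(b,s)=(a+b,\ t+s+h(b,a)).$$
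A Tits quadrangle is {\it pseudo-quadratic of type $\Lambda$} if, for some coordinate system, there are isomorphisms
$x_i\colon T\to U_i$ for $i=1,3$ and $x_i\colon(R,+)\to U_i$ for $i=2,4$ such that
\begin{align*}
[x_1(a,t),x_3(b,s)^{-1}]&=x_2(h(a,b)),\\
[x_2(w),x_4(v)^{-1}]&=x_3(0,\ w^\sigma v+v^\sigma w),\\
[x_1(a,t),x_4(v)^{-1}]&=x_2(tv)\,x_3(av,\ v^\sigma tv).
\end{align*}
\end{definition}

We assume for the rest of this section that $A$ is not commutative.

\begin{proposition}\label{cyc}
$L=Au=Bu$ for all $u\in L^\sharp$.
\end{proposition}

\begin{proof}
Let $M$ be the intersection of the $A$-modules $Au$ for all $u\in L^\sharp$. By \ref{rings}(i) and (iv), $A$ induces a commutative
ring on each quotient $L/Au$. Hence $(\ell\ell'-\ell'\ell)L\subset M$ for all $\ell,\ell'\in A$, so $M\ne0$. By \ref{rings}(ii) and
(iii), $D$ permutes the subgroups $Au$. By \eqref{D}, therefore, $M$ contains an element $v$ of $L^\sharp$.

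Let $u\in L^\sharp$ and write $v=\ell u$ with $\ell\in A$. By \ref{herm}, $q(v)=z*u$ for some $z\in Y$ with $zu=\ell^*v$. Since
$q(v)\in Y^\sharp$, also $z\in Y^\sharp$. Thus $u=z^{-1}\ell^*v\in M$ by \ref{J}(iii). By \ref{dense}(i), we conclude that $M=L$.
\end{proof}

\begin{theorem}\label{nc}
$\Gamma$ is pseudo-quadratic of type $(R,R_0,\sigma,X,h,p)$, where $R=A$, $R_0=Y$ and $h$ is non-degenerate. The only
$\sigma$-invariant ideals of $R$ are $0$ and $R$. If $\Gamma$ is razor-sharp, then $R$ is simple.
\end{theorem}

\begin{proof}
If $\ell\in A$ and $\ell\eps=0$, then $\ell L=\ell B\eps=B\ell\eps=0$. By \ref{cyc}, we can thus identify $R:=A$ with $L$ via
$\ell\mapsto\ell\eps$. Then $A$ acts by left multiplication. Since $B$ commutes with $A$ and $B\eps=L$, the ring $B$ consists of all the
right multiplications. Hence $L^\sharp\subset R^\times$ by \ref{cyc}.

Let $\sigma=-\tau$. By \ref{rings}(iii), $\ell^\sigma=\ell^*$, so $\sigma$ is an involution of $R$ fixing $Y$ pointwise. By \ref{herm} and
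\eqref{pol},
$$y*v=v^\sigma yv\quad\text{and}\quad f(w,v)=w^\sigma v+v^\sigma w$$
for all $y\in Y$ and $v,w\in R$. In particular, $R_0:=Y$ satisfies \ref{pq}(i). By \ref{tau}, it follows that
$\tau_uw=-(u^\sigma)^{-1}w^\sigma u$ and hence
\begin{equation}\label{inner}
\tau\tau_uw=u^\sigma wu^{-1}
\end{equation}
for all $u\in L^\sharp$. By \ref{rings}(i), each $\theta_a$ is left multiplication by an element $t(a)$ of $R$. By \eqref{inner} and the
last claim in \ref{torus}, every ideal of $R$ is thus invariant under $\gamma_2$ for all $\gamma\in H$, and every $\sigma$-invariant ideal is
$D$-invariant. Since $L^\sharp\subset R^\times$, the two claims about ideals follow from \eqref{D} and \ref{sharp}.

By \ref{id}(i), first with $v=\eps$ and then with $v$ arbitrary, we have
\begin{equation}\label{t}
t(ab)=t(a)+t(b)+h(\bar b,\bar a)\quad\text{and}\quad h(\bar b,\bar a\cdot v)=h(\bar b,\bar a)v.
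\end{equation}
Since $h$ is non-degenerate, the second equation shows that the product $\cdot$ makes $X$ into a right $R$-module.

Let $a\in S^\sharp$. By \ref{flat} and \ref{F} with $y=1$,
$$t(a)^\sigma t(a)=\big(t(a)-h(\bar a,\bar a)\big)t(a).$$
Since $t(a)=\theta_a\eps$ is a unit, it follows that
\begin{equation}\label{skew}
t(a)-t(a)^\sigma=h(\bar a,\bar a).
\end{equation}
By \ref{dense}, this holds for all $a\in S$. Applying it to $ab$ and using \eqref{t}, we obtain
$h(\bar b,\bar a)^\sigma=-h(\bar a,\bar b)$. Next, by \ref{torus}(iii) and \eqref{inner},
\begin{equation}\label{tv}
t(a*v)=v^\sigma t(a)v
\end{equation}
for all $a\in S$ and $v\in L^\sharp$. By \ref{dense} and \ref{flat}, this holds for all $v\in L$.

Choose a representative $a\in S$ of each element of $X$ and set $p(\bar a)=t(a)$. We have $t(a+y)=t(a)+y$ for $y\in R_0$, and
$h(\bar a,\bar b)-h(\bar b,\bar a)=h(\bar a,\bar b)+h(\bar a,\bar b)^\sigma\in R_0$. By \eqref{t}--\eqref{tv}, therefore, $p$ satisfies
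\ref{pq}(iii), the map $a\mapsto(\bar a,t(a))$ is an isomorphism from $S$ to $T$, and this isomorphism turns \eqref{rel} into the relations
in \ref{pq}.
\end{proof}

\section{The commutative case}

In this section and the next, we assume that $A$ is commutative. Thus $\ell^*=\ell$ for all $\ell\in A$. Our first goal is to show that
$\tau$ centralizes $A$. The obstruction turns out to be nilpotent, and sharpness forces it to vanish.

\begin{notation}
Let $Y_0$ be the additive group of nilpotent endomorphisms in $Y$, let $I$ be the ideal
$\{c\in A\mid c^k\eps=0\text{ for some }k\ge1\}$ of $A$, and let
$$N=\{w\in L\mid Y*w\subset Y_0\text{ and }f(w,L)\subset Y_0\}.$$
By \eqref{pol}, \eqref{sym} and \ref{J}(ii), $N$ is a subgroup of $L$. By \eqref{conj} and \ref{rings}(ii), $Y_0$ is invariant under all the maps
$\gamma_1$, and hence under all the maps $\gamma_3$. In particular, $Y_0*u=Y_0$ for $u\in L^\sharp$ by \ref{torus}(iii).
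\end{notation}

\begin{proposition}\label{nil}
The following hold:
\begin{enumerate}[\rm(i)]
\item If $z\in Y$ and $z^ku=0$ for some $u\in L^\sharp$ and some $k\ge1$, then $z\in Y_0$.
\item $(\ell-\tau\ell\tau)L\subset I\eps$ for all $\ell\in A$.
\item $I\eps\subset N$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), we can assume that $k$ is a power of $2$. By \ref{J}(i), $z^k\in Y$ and $z^{2k}*u=q(z^ku)=0$. Hence $z^{2k}=0$.

Let $y\in Y$ and $\delta=y-\tau y\tau$. Then $\delta$ commutes with $A$, $\delta\eps=0$ and $\delta L\subset A\eps$, by \ref{tau} and \ref{rings}.
Hence $\delta^2=0$. Let $u\in L^\sharp$. By \ref{rings}(iii) and (iv), we have $\delta u=du=c\eps$ for some $c,d\in A$. Then
$d^2u=\delta^2u=0$. By \ref{herm}, $q(du)=z*u$ for some $z\in Y$ with $zu=d^2u=0$. By (i), $z\in Y_0$, and hence $q(c\eps)=z*u\in Y_0$. By
\ref{herm} again, $q(c\eps)\eps=c^2\eps$. Therefore $c\in I$. By \ref{dense}(i), we conclude that $\delta L\subset I\eps$. The subgroup
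$I\eps$ is invariant under $A$ and $B$, and we have shown that $y$ and $\tau y\tau$ agree on $L/I\eps$ for all $y\in Y$. Thus (ii) holds.

By (i), an element $z$ of $Y$ lies in $Y_0$ if $z\eps\in I\eps$. Let $c\in I$, $y\in Y$ and $v\in L$. By \ref{herm},
$(y*c\eps)\eps=c^2y\eps\in I\eps$. By \eqref{sym}, $f(c\eps,v)=\tr_\eps(cv)$. By \ref{tau}, \ref{rings} and (ii), therefore,
$$f(c\eps,v)\eps=cv-(\tau c\tau)\tau v=(c-\tau c\tau)v+\tr_\eps(v)c\eps\in I\eps.$$
Thus $c\eps\in N$, and (iii) holds.
\end{proof}

\begin{proposition}\label{field}
The ring $K:=A$ is a field, and $q$ is a quadratic form on the $K$-vector space $L$ with bilinear form $f$. This form is non-degenerate,
that is, $q(w)=0$ and $f(w,L)=0$ only for $w=0$. Furthermore, the maps $\theta_a$ are $K$-linear and
$$y*v=yq(v)\quad\text{and}\quad\tau_uv=v-q(u)^{-1}f(v,u)u$$
for all $y\in Y$, $v\in L$ and $u\in L^\sharp$.
\end{proposition}

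\begin{proof}
By \eqref{eqv} and \eqref{sym}, $N$ is invariant under all the maps $\gamma_4$, and hence under all the maps $\gamma_2$. If $w\in N$, then
$w-\tau w=f(w,\eps)\eps\in I\eps\subset N$ by \ref{nil}(iii). Thus $N$ is $D$-invariant. It does not meet $L^\sharp$, since $q(u)$ is an
automorphism of $L$ for $u\in L^\sharp$. By \eqref{D}, $N=0$. By \ref{nil}, therefore, $\tau$ centralizes $A$, and in particular $B=A$.

The choice of $\eps\in L^\sharp$ in \ref{label} was arbitrary, and neither $A$ nor the maps $\tau_u$ depend on it. Hence every $\tau_u$ centralizes
$A$. By \ref{torus}(iii), it follows that $y*v=yq(v)$ for $v\in L^\sharp$, and by \ref{dense}, this holds for all $v\in L$. By \eqref{pol} and
\ref{J}, we now have
$$f(yv,w)=yf(v,w),\quad q(yv)=y^2q(v)\quad\text{and}\quad f(v,v)=2q(v).$$
Since $Y$ generates $K$, it follows that $f$ is $K$-bilinear and that $q(cv)=c^2q(v)$ for all $c\in K$. The formula for $\tau_u$ holds by
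\ref{tau}, and the maps $\theta_a$ are $K$-linear by \ref{rings}(i).

By \ref{torus}, $D$ thus consists of $K$-linear maps. Let $0\ne c\in K$. Then $cL$ is a non-zero $D$-invariant subgroup, so $cv\in L^\sharp$ for
some $v\in L$. By \ref{J}(iii), $c^2q(v)=q(cv)$ is a unit of $K$. Hence $K$ is a field. Finally, $q$ is non-degenerate because $N=0$.
\end{proof}

\begin{definition}\label{orth}
Let $\Delta$ be a Tits quadrangle with a coordinate system in which $[U_1,U_3]=1$.
\begin{enumerate}[\rm(i)]
\item Let $(K,L,q)$ be a quadratic space with bilinear form $f$. Then $\Delta$ is {\it orthogonal of type $(K,L,q)$} if there are isomorphisms
$x_i\colon(K,+)\to U_i$ for $i=1,3$ and $x_i\colon L\to U_i$ for $i=2,4$ such that
$$[x_2(w),x_4(v)^{-1}]=x_3(f(w,v))\quad\text{and}\quad[x_1(t),x_4(v)^{-1}]=x_2(tv)x_3(tq(v)).$$
\item An {\it indifferent set} $(K,K_0,L_0)$ consists of a field $K$ of characteristic~$2$ and additive subgroups $K_0$ and $L_0$ containing $1$ such
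that $K_0^2L_0\subset L_0$, $K_0L_0\subset K_0$ and $K_0$ generates $K$ as a ring. Here $K_0^2$ is the set of squares of elements of $K_0$. We say that $\Delta$ is
{\it indifferent of type $(K,K_0,L_0)$} if $[U_2,U_4]=1$ and there are isomorphisms $x_i\colon K_0\to U_i$ for $i=1,3$ and
$x_i\colon L_0\to U_i$ for $i=2,4$ such that
$$[x_1(t),x_4(s)]=x_2(t^2s)x_3(ts).$$
\end{enumerate}
\end{definition}

\begin{theorem}\label{comm}
If $f=0$, then $\Gamma$ is indifferent of type $(K,Y,q(L))$. If $f\ne0$, then $Y=K$, and if in addition $X=0$, then $\Gamma$ is orthogonal of type
$(K,L,q)$.
\end{theorem}

\begin{proof}
Suppose that $f=0$. Then $S=Y$ by \ref{label}, and $2=f(\eps,\eps)=0$ in $K$. By \ref{field}, $q$ is additive and injective, $q(yv)=y^2q(v)$ and
$yq(v)=y*v\in Y$ for all $y\in Y$. Identifying $L$ with $q(L)$, we obtain the first claim from \eqref{rel}. If $f\ne0$, then the $K$-bilinear map $f$
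takes every value in $K$, so $Y=K$. The last claim now holds by \eqref{rel} and \ref{field}.
\end{proof}

\section{Quadrangular algebras}

In this section we treat the one remaining case. The following definition is that of \cite{W} without the requirement of anisotropy; see \cite{alg}.

\begin{definition}\label{qalg}
Let $(K,L,q)$ be a non-degenerate quadratic space with bilinear form $f$, let $\eps\in L$ with $q(\eps)=1$ and let $v^\sigma=f(v,\eps)\eps-v$. A
{\it quadrangular algebra} $\Xi$ consists of these data, a non-zero $K$-vector space $X$ and maps $\cdot\colon X\times L\to X$,
$h\colon X\times X\to L$ and $\theta\colon X\times L\to L$ such that, for suitable functions $g$ and $\phi$ with values in $K$, the following hold for all
$a,b\in X$, $v,w\in L$ and $t\in K$:
\begin{enumerate}
\item[(A1)] The product $\cdot$ is bilinear.
\item[(A2)] $a\cdot\eps=a$.
\item[(A3)] $(a\cdot v)\cdot v^\sigma=q(v)a$.
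\item[(B1)] $h$ is bilinear.
\item[(B2)] $h(b,a\cdot v)=h(a,b\cdot v)+f(h(b,a),\eps)v$.
\item[(B3)] $f(h(b\cdot v,a),\eps)=f(h(b,a),v)$.
\item[(C1)] $\theta(a,v)$ is linear in $v$.
\item[(C2)] $\theta(ta,v)=t^2\theta(a,v)$.
\item[(C3)] $\theta(a+b,v)=\theta(a,v)+\theta(b,v)+h(a,b\cdot v)-g(a,b)v$.
\item[(C4)] $\theta(a\cdot v,w)=q(v)\theta(a,w^\sigma)^\sigma-f(w,v^\sigma)\theta(a,v)^\sigma+f(\theta(a,v),w^\sigma)v^\sigma+\phi(a,v)w$.
\item[(D1)] $a\cdot\theta(a,v)=(a\cdot\theta(a,\eps))\cdot v$.
\end{enumerate}
Let $T=X\times K$ with multiplication $(a,t)(b,s)=(a+b,\ t+s+g(b,a))$. A Tits quadrangle is {\it of type $\Xi$} if, for some coordinate system, there are
isomorphisms $x_i\colon T\to U_i$ for $i=1,3$ and $x_i\colon L\to U_i$ for $i=2,4$ such that
\begin{align*}
[x_1(a,t),x_3(b,s)^{-1}]&=x_2(h(a,b)),\\
[x_2(w),x_4(v)^{-1}]&=x_3(0,\ f(w,v)),\\
[x_1(a,t),x_4(v)^{-1}]&=x_2(\theta(a,v)+tv)\,x_3(a\cdot v,\ tq(v)+\phi(a,v)).
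\end{align*}
\end{definition}

We assume for the rest of this section that $A$ is commutative, $f\ne0$ and $X\ne0$. Thus $Y=K$ by \ref{comm}, and $v^\sigma=-\tau v$ by \ref{field}.

\begin{proposition}\label{AB}
The group $X$ has the structure of a $K$-vector space for which {\rm(A1)--(A3)} and {\rm(B1)--(B3)} hold.
\end{proposition}

\begin{proof}
By \ref{id}(i) and \ref{field}, $h(b,a\cdot v)$ is $K$-linear in $v$ for all $a,b\in X$. The map $a\mapsto h(-,a)$ embeds $X$ in the $K$-vector space of
additive maps from $X$ to $L$. Its image is a subspace, since $t\,h(-,a)=h(-,a\cdot t\eps)$. Thus $X$ is a vector space with $ta=a\cdot t\eps$, the map $h$ is
linear in its second variable, $a\cdot v$ is linear in $v$, and (A2) holds.

By \ref{Y}(i), there is an alternating bi-additive map $\kappa\colon X\times X\to K$ such that $ab=ba+\kappa(\bar a,\bar b)$ for all $a,b\in S$. We expand
$(ab)*(\eps+v)$ in two ways using \ref{id}, and obtain
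$$(a*v)(b*v)ab+f(\theta_{ab}\eps,v)=(a*v)\,a\,(b*v)\,b+f(\theta_a\eps+\theta_b\eps,v).$$
Hence $\kappa(a,b\cdot v)=f(h(b,a),v)$ for all $a,b\in X$. In particular, $\kappa(a,b)=f(h(b,a),\eps)$, and (B3) follows. For $a,b\in S$, we have
$\theta_{ab}=\theta_{ba}+\kappa(\bar a,\bar b)$. By \ref{id}(i), this gives (B2). Setting $v=\eps$ in (B2), we find that $h(a,b)=-h(b,a)^\sigma$. Thus (B1) holds.
The right-hand side of (B2) is now linear in $a$. Since $h$ is non-degenerate, (A1) follows.

Let $u\in L^\sharp$ and let $\gamma$ be as in \ref{torus}(iii). Then $\gamma_4u=q(u)^{-1}u^\sigma$, and the maps induced by $\gamma_1$ and $\gamma_3$ on $X$ satisfy
$\gamma_1a=a\cdot u$ and $\gamma_3(a\cdot u)=a$. By \eqref{eqv}, $\gamma_1a\cdot\gamma_4u=\gamma_3(a\cdot u)$. Thus (A3) holds for $v=u$. By \ref{dense}, it holds
for all $v$.
\end{proof}

\begin{proposition}\label{CD}
For all $a\in S$ and $v,w\in L$,
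\begin{gather}
\theta_{a*v}w=q(v)(\theta_aw^\sigma)^\sigma-f(w,v^\sigma)(\theta_av)^\sigma+f(\theta_av,w^\sigma)v^\sigma,\label{C4}\\
\bar a\cdot\theta_av=(\bar a\cdot\theta_a\eps)\cdot v.\label{D1}
\end{gather}
\end{proposition}

\begin{proof}
Let $\lambda(a)=f(\theta_a\eps,\eps)$. By \ref{F} with $y=1$, the expression $q(\theta_av)-q(\theta_a\eps)q(v)$ does not change when $\theta_a$ is replaced by
$\theta_a+1$. Hence $f(\theta_av,v)=\lambda(a)q(v)$, and therefore
$$f(\theta_aw,v)+f(w,\theta_av)=\lambda(a)f(w,v).$$
From these two identities and the formula for $\tau_u$ in \ref{field}, we obtain
$$q(u)\tau_u\theta_a\tau_uw=q(u)\theta_aw-f(w,u)\theta_au+f(w,\theta_au)u$$
for $u\in L^\sharp$. By \ref{torus}(iii), $\theta_{a*u}=q(u)\tau\tau_u\theta_a\tau_u\tau$. Thus \eqref{C4} holds for $v\in L^\sharp$. Both of its sides have degree
at most~$2$ in $v$, so by \ref{dense}, it holds for all $v$.

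Let $a\in S^\sharp$ and let $b$ be as in \ref{inv}. Then $\bar b\cdot v=\bar a\cdot\theta_a^{-1}v$ for all $v$, so
$$\bar a\cdot\theta_a^{-1}v=(\bar a\cdot\theta_a^{-1}\eps)\cdot v.$$
By \ref{F}, $\theta_a^\flat\theta_a=q(\theta_a\eps)\in K^\times$. Hence $\theta_{a^{-1}}$ is a scalar multiple of $\theta_a^{-1}$, and \eqref{D1} holds with
$a^{-1}$ in place of $a$. It thus holds on all of $S^\sharp$. Both of its sides have degree at most~$3$ in $a$, so by \ref{dense}, it holds on $S$.
\end{proof}

\begin{theorem}\label{qa}
$\Gamma$ is of type $\Xi$ for a quadrangular algebra $\Xi$ in which $h$ is non-degenerate.
\end{theorem}

\begin{proof}
An element $a$ of $S$ is determined by the pair $(\bar a,\theta_a)$. By \eqref{C4}, the pair belonging to $a*t\eps$ is $(t\bar a,t^2\theta_a)$. Thus the maps
$a\mapsto a*t\eps$ define an action of $K^\times$ on $S$ that lifts scalar multiplication on $X$. Since $K^\times$ acts freely on $X\setminus\{0\}$, we can choose a
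$K^\times$-equivariant section $\iota\colon X\to S$ mapping $0$ to the identity. If ${\rm char}(K)\ne2$, we make a particular choice. We have
$\lambda(a+t)=\lambda(a)+2t$ and, by \eqref{C4}, $\lambda(a*v)=q(v)\lambda(a)$. We can therefore let $\iota$ be the unique section on whose image $\lambda$ vanishes.

For $a,b\in X$ and $v\in L$, we set $\theta(a,v)=\theta_{\iota(a)}v$ and define $g$ and $\phi$ by
$$\iota(b)\iota(a)=\iota(a+b)+g(a,b)\quad\text{and}\quad\iota(a)*v=\iota(a\cdot v)+\phi(a,v).$$
If ${\rm char}(K)\ne2$, then $\phi=0$, so $\phi=-\phi$ in every case. Now (C1) holds by \ref{field}, (C2) by the choice of $\iota$, (C3) by \ref{id}(i), (C4) by
\eqref{C4} and (D1) by \eqref{D1}. The remaining axioms hold by \ref{AB}. The map $(a,t)\mapsto\iota(a)+t$ is an isomorphism from $T$ to $S$ that turns \eqref{rel} into
the relations in \ref{qalg}.
\end{proof}

\section{The classification}

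In this section we assemble our results. We then show that the parameters also determine the sets of invertible elements.

\begin{theorem}\label{main}
Let $\Gamma$ be a $9$-plump Tits quadrangle that is razor-sharp or, more generally, weakly sharp. Then one of the following holds:
\begin{enumerate}[\rm(i)]
\item $\Gamma$ is pseudo-quadratic of type $(R,R_0,\sigma,X,h,p)$ as defined in {\rm\ref{pq}}, where $h$ is non-degenerate and $R$ is a non-commutative ring generated by
$R_0$ whose only $\sigma$-invariant ideals are $0$ and $R$. If $\Gamma$ is razor-sharp, then $R$ is simple.
\item $\Gamma$ is indifferent as defined in {\rm\ref{orth}(ii)}.
\item $\Gamma$ is orthogonal as defined in {\rm\ref{orth}(i)} for a non-degenerate quadratic space.
\item $\Gamma$ is of type $\Xi$ as defined in {\rm\ref{qalg}} for a quadrangular algebra $\Xi$ in which $h$ is non-degenerate.
\end{enumerate}
\end{theorem}

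\begin{proof}
If $A$ is not commutative, then (i) holds by \ref{nc}. If $A$ is commutative, then one of (ii)--(iv) holds by \ref{field}, \ref{comm} and \ref{qa}.
\end{proof}

\begin{lemma}\label{crit}
An element $x$ of $U_4$ is invertible if $e^x$ is conjugate under $U_0$ to an element of $U_3$. An element $x$ of $U_1$ is invertible if $\eps^x$ is conjugate under $U_5$ to
an element of $U_2$.
\end{lemma}

\begin{proof}
In the first case, there exists $u\in U_0$ such that $e^g\in U_1$ for $g=xu^{-1}m_4$. The element $g$ fixes $w_0$ and $w_4$. Choose a vertex opposite both $w_3$ and
$w_3^g$ at $w_4$. It equals $w_5^b$ for some $b\in U_0$. Then $w_3^{gb^{-1}}$ is opposite $w_5$, so it equals $w_3^c$ for some $c\in U_4$. Thus $g=g_0cb$, where $g_0$ fixes
$w_0$, $w_3$ and $w_4$. By \ref{tq}, $g_0$ is the product of an element fixing $\Sigma$ pointwise and an element of $U_0$. Hence $e^{g_0}\in U_1^\sharp$. Since
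$(e^{g_0})^c\in U_1$, it follows from \ref{weyl} that $c$ is the identity. Therefore $g$ fixes $w_3$, so $w_3^x=w_5^u$. This vertex is opposite $w_3$, and thus $x$ is
invertible. The only property of $e$ we have used is that it is invertible, so the second claim holds by symmetry.
\end{proof}

\begin{proposition}\label{opp}
The following hold:
\begin{enumerate}[\rm(i)]
\item $L^\sharp=R^\times$ if $A$ is not commutative, and $L^\sharp=\{v\in L\mid q(v)\ne0\}$ if it is.
\item Let $a\in S$ and $\pi=\theta_a\eps$. Then $a\in S^\sharp$ if and only if $\pi\in L^\sharp$ and the unique $b\in S$ with $b*\pi=a-f(\eps,\pi)$ satisfies
$\theta_b\pi=-\eps$. The second condition follows from the first if $A$ is not commutative or $X=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We already know that $L^\sharp$ is contained in the set given in (i). Let $v$ be in this set, let $y=q(v)$ and let $w=y^{-1}\tau v$. If $A$ is not commutative, then
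$w=-v^{-1}$, and if it is, then $q(w)=y^{-1}$. In both cases $y*w=e$. By \eqref{mu} and \ref{J}(ii), ${}^{m_4}x_3(e)=x_1(e)$. Hence
$${}^{m_4}\big({}^wx_1(y)\big)=x_3(y)x_2(v)x_1(e)={}^vx_1(e).$$
The left-hand side is conjugate to $x_3(y)$ under $U_0$. By \ref{crit}, $-v$ is invertible, and hence so is $v$. Thus (i) holds.

The conditions in (ii) are necessary by \eqref{mu} and \ref{inv}. If they hold, then ${}^{m_1}(\eps^a)=x_4(\pi)^b$ by \eqref{swap}, so $\eps^a$ is conjugate to $x_2(\pi)$ under
$U_5$. By \ref{crit}, $a$ is invertible. Finally, suppose that $\pi\in L^\sharp$. If $A$ is not commutative, then $\pi^\sigma t(b)\pi=\pi-(\pi+\pi^\sigma)$ by \eqref{tv}, so
$t(b)\pi=-1$. If $A$ is commutative and $X=0$, then $\pi=a\eps$ and $ba^2=a-2a$, so $b\pi=-\eps$.
\end{proof}

\begin{remark}
The hypothesis that $\Gamma$ is $9$-plump enters only through \ref{dense}. In a Moufang quadrangle, every non-trivial element of a root group is invertible. The maps in
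\ref{F} then vanish identically, and each of the other identities to which we applied \ref{dense} is trivially true at the identity element. Our proof therefore applies to
all Moufang quadrangles, whatever their size. It gives a short proof of the result of \cite{TW} (see also \cite{W}) that reduces their classification to that of anisotropic
quadrangular algebras.
\end{remark}

\begin{remark}
The quadrangles of type $D_3$ over a skew-field $K$ are shown in the last remark of \cite{VQ} not to be razor-sharp. There the odd root groups are copies of $K$ with invertible
elements $K^\times$, the even root groups are copies of $K\oplus K$ with invertible elements $K^\times\times K^\times$, and $\mu(U_4^\sharp)$ interchanges the two summands of
$U_2$. A subgroup of $U_2$ with no invertible elements lies in one of these summands. These quadrangles are thus weakly sharp, and the $9$-plump ones are covered by \ref{main}.
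\end{remark}

\end{document}
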